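\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\bgot}{\mathfrak{b}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\U}{{\rm U}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adj}{adj}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf Spinors and representations of centrally extended\\
Lie superalgebra $\psl(2|2)$}
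\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The centrally extended Lie superalgebra $\psl(2|2)$ is a symmetry algebra of
spin chains arising in the AdS/CFT correspondence. Its finite-dimensional
irreducible representations with degenerate eigenvalues of the central elements
were classified by Matsumoto and Molev by calculations in a
Mickelsson--Zhelobenko algebra. We give a short elementary proof of their theorem.
After a spinor factor is removed, a Kac module has at most four components over
$\sll(2)\oplus\sll(2)$, and a single quadratic element of the enveloping algebra
decides how they can be shared among the composition factors.
\end{abstract}

\section{Introduction}
\label{sec:int}

In the work of Beisert \cite{b:su,b:ab}, the excitations of the spin chain of the
planar AdS/CFT correspondence transform under the Lie superalgebra
\[
\g=\psl(2|2)\ltimes\CC^3,
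\]
the extension of $\psl(2|2)$ by three central elements $C$, $K$ and $P$; see
\cite{ik:ce} for the theory of such extensions. The group $\SL(2)$ acts on $\g$ by
automorphisms \cite{b:ab,gqs:tp}. Up to a twist by one of them, an irreducible
finite-dimensional representation either factors through $\sll(2|2)$, or satisfies
\begin{equation}\label{ckp}
C\mapsto 0,\qquad K\mapsto 0,\qquad P\mapsto 1.
\end{equation}
The first case belongs to the theory of Kac \cite{k:rc}. The second was settled by
Matsumoto and Molev \cite{mm:rc}, and the purpose of this paper is to give a
simpler proof of their result.

\begin{mthm}
Every finite-dimensional irreducible representation of $\g$ satisfying \eqref{ckp}
is isomorphic to exactly one of the following modules, all of which are irreducible:
\begin{enumerate}
\item
$K(m,n)$, where $m,n\in\ZZ_+$ and $m\ne n$, of dimension $16(m+1)(n+1)$;
\item
$S_n$, where $n\in\ZZ_+$, of dimension $8(n+1)(n+2)$.
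\end{enumerate}
\end{mthm}

Here $\ZZ_+=\{0,1,2,\dots\}$. The {\em Kac modules} $K(m,n)$ and the submodules
$S_n\subset K(n,n)$ are those of \cite{mm:rc}; we define them in Sec.~\ref{subsec:kac}.

The proof in \cite{mm:rc} uses the quadratic relations of a Mickelsson--Zhelobenko
algebra to compute the action of four raising operators on sixteen vectors, and
then examines the weight subspaces one at a time, with separate bases for small
$m$ and $n$. This also produces explicit bases of the representations, which we do
not attempt to construct.

Our argument rests on two observations. Since $P$ acts by $1$, half of the odd
generators satisfy the relations of a Clifford algebra. Every module is therefore
the tensor product of the four-dimensional spinor module and a module over
$\sll(2)\oplus\sll(2)$, and for a Kac module the second factor is
multiplicity-free with at most four components. Next, the Casimir element of
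$\psl(2|2)$ lifts to an element which is not central, but still has only one
eigenvalue on each Kac module. Evaluating it on an extreme vector of a composition
factor leaves four numbers to be compared with zero. The proof is the same for all
$m$ and $n$. Apart from the Poincar\'e--Birkhoff--Witt theorem, it needs only the
finite-dimensional representations of $\sll(2)$ and the simplicity of the Clifford
algebra on four generators. No result on representations of $\psl(2|2)$ or
$\sll(2|2)$ is assumed.

Both tools have a long history. Splitting off a Clifford module is the usual way to
build supermultiplets \cite{ss:ur}, and spinors play a similar role in Serganova's
study of the central extension of $\mathfrak{p}(3)$ \cite{s:rc}. Our spinor module
is a restriction of the fundamental representation in \cite[Sec.~2.4]{b:ab}.
Casimir eigenvalues are the classical means of restricting composition factors;
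cf.\ \cite{k:rc}. From \cite{mm:rc} we take the notation, the generator of $S_n$,
and the choice of positive roots which underlies our ordering of weights.

In Sec.~\ref{sec:ce} we recall the relations of $\g$. The Clifford algebra and the
Casimir element are treated in Secs.~\ref{subsec:cl} and \ref{subsec:cas}. They are
applied to the Kac modules in Sec.~\ref{subsec:kac}, and the Main Theorem is
deduced in Sec.~\ref{subsec:ct}.

\section{The centrally extended Lie superalgebra}
\label{sec:ce}

Let $E_{ab}$, $1\leqslant a,b\leqslant 4$, be the matrix units of $\gl(2|2)$.
From now on $i$ ranges over $\{1,2\}$ and $k$ over $\{3,4\}$, so that the odd matrix
units are $E_{ik}$ and $E_{ki}$. Square brackets stand for the super-commutator. Put
\[
h_1=E_{11}-E_{22},\qquad h_3=E_{33}-E_{44},\qquad
C=\tfrac12(E_{11}+E_{22}+E_{33}+E_{44}).
\]
These elements and the $E_{ab}$ with $a\ne b$ form a basis of $\sll(2|2)$. To obtain
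$\g$, one adjoins even central elements $K$ and $P$ and keeps all brackets between
basis elements, except that now
\begin{equation}\label{ext}
[E_{13},E_{24}]=-[E_{23},E_{14}]=K,\qquad
[E_{31},E_{42}]=-[E_{32},E_{41}]=P.
\end{equation}
Thus $\g=\g_-\oplus\g_0\oplus\g_+$, where $\g_-$ is spanned by the $E_{ki}$, $\g_+$ is
spanned by the $E_{ik}$, and $\g_0=\kgot\oplus\CC^3$. The subalgebra
$\kgot=\sll(2)\oplus\sll(2)$ is spanned by $E_{12},E_{21},h_1$ and $E_{34},E_{43},h_3$.

A vector has {\em weight} $[r,s]$ if $h_1$ and $h_3$ act on it by $r$ and $s$.
We write $L^0(r,s)$ for the irreducible $\kgot$-module with highest weight $[r,s]$,
where $r,s\in\ZZ_+$, and set $L^0(r,s)=0$ if $r$ or $s$ equals $-1$. Both $\g_-$ and
$\g_+$ are isomorphic to $L^0(1,1)$, with highest vectors $E_{32}$ and $E_{14}$.

The representations satisfying \eqref{ckp} are the modules over the algebra
\[
\Ac=\U(\g)/(C,\,K,\,P-1).
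\]
The following relations hold in $\Ac$:
\begin{equation}\label{e32}
[E_{13},E_{32}]=E_{12},\quad [E_{24},E_{32}]=E_{34},\quad
[E_{23},E_{32}]=\tfrac12(h_3-h_1),\quad [E_{14},E_{32}]=0,
\end{equation}
and
\begin{equation}\label{h3}
[E_{31},E_{13}]+[E_{32},E_{23}]=\tfrac12(h_3+h_1)+\tfrac12(h_3-h_1)=h_3.
\end{equation}

\section{Finite-dimensional irreducible representations}
\label{sec:fd}

Unless another algebra is named, a {\em module} is a finite-dimensional
$\Ac$-module. We do not require a $\ZZ_2$-grading; Remark~\ref{rem:gr} shows that
this makes no difference.

\subsection{Clifford algebra}
\label{subsec:cl}

Identify $x=\sum x_{ki}E_{ki}\in\g_-$ with the $2\times2$ matrix $(x_{ki})$.
By \eqref{ext}, we have $x^2=\det x$ in $\Ac$. Hence every module is a module over
the Clifford algebra $\Cl$ of the nondegenerate quadratic form $\det$ on $\g_-$.
This algebra is simple of dimension $16$; see \cite[\S20.1]{fh:rt}.

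Let $\kgot$ act on $\Sigma=\CC^4$ by block diagonal matrices, so that
$\Sigma\cong L^0(1,0)\oplus L^0(0,1)$. Define a linear map $\gamma:\g_-\to\End\Sigma$ by
\[
\gamma(x)=\begin{pmatrix}0&\adj x\\ x&0\end{pmatrix},
\]
where $\adj x$ is the adjugate matrix. Then $\gamma(x)^2=\det x$, so $\gamma$ extends to an
algebra homomorphism $\Cl\to\End\Sigma$. It is bijective by simplicity and dimension.
It is also $\kgot$-equivariant: the action of $\kgot$ on $\g_-$ integrates to
$x\mapsto g_2\,x\,g_1^{-1}$ with $g_1,g_2\in\SL(2)$, and
$\adj(g_2\,x\,g_1^{-1})=g_1(\adj x)\,g_2^{-1}$.

For a module $V$, set
\[
V'=\Hom_{\Cl}(\Sigma,V).
\]
This is a $\kgot$-submodule of $\Hom_{\CC}(\Sigma,V)$, because the relation
$a\,x-x\,a=[a,x]$ with $a\in\kgot$ and $x\in\g_-$ holds in both $\Sigma$ and $V$.

\begin{lem}\label{lem:spin}
We have $V\cong\Sigma\ot V'$ as $\kgot$-modules. Moreover, $V'$ is isomorphic to the
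direct sum of the $\kgot$-modules $W'$, where $W$ runs over the factors of a
composition series of $V$.
\end{lem}

\begin{proof}
Since $\Cl\cong\End\Sigma$, every $\Cl$-module is a direct sum of copies of $\Sigma$.
So the evaluation map $\Sigma\ot V'\to V$, which commutes with $\kgot$, is bijective,
and the functor $V\mapsto V'$ is exact. The second claim follows by complete
reducibility over $\kgot$.
\end{proof}

\subsection{Casimir element}
\label{subsec:cas}

Consider the element $\Omega=\Omega_1-\Omega_3+4D$ of $\Ac$, where
\[
\Omega_1=(h_1+1)^2+4E_{21}E_{12},\qquad
\Omega_3=(h_3+1)^2+4E_{43}E_{34},\qquad
D=\sum_{i,k}E_{ki}E_{ik}.
\]

\begin{lem}\label{lem:comm}
The element $\Omega$ commutes with $\kgot$, and $[\Omega,\g_-]\subset\g_+$.
\end{lem}

\begin{proof}
The elements $\Omega_1$ and $\Omega_3$ are Casimir elements of the two copies of
$\sll(2)$. The element $D$ commutes with $\kgot$ because the $E_{ki}$ and $E_{ik}$ are
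dual bases for the $\kgot$-invariant trace pairing of $\g_-$ and $\g_+$.
As $E_{32}$ generates the $\kgot$-module $\g_-$, it remains to find $[\Omega,E_{32}]$.
We have
\begin{align*}
[\Omega_1,E_{32}]&=E_{32}(2h_1+3)-4E_{31}E_{12},\\
[\Omega_3,E_{32}]&=E_{32}(2h_3+3)+4E_{42}E_{34},
\end{align*}
while \eqref{ext} and \eqref{e32} give
\begin{align*}
[D,E_{32}]&=\sum_{i,k}\big(E_{ki}[E_{ik},E_{32}]-[E_{ki},E_{32}]E_{ik}\big)\\
&=E_{31}E_{12}+E_{42}E_{34}+\tfrac12E_{32}(h_3-h_1)+E_{14}.
\end{align*}
Therefore $[\Omega,E_{32}]=4E_{14}\in\g_+$.
\end{proof}

Order the weights lexicographically, comparing the eigenvalues of $h_3$ first and
those of $h_1$ second. For a nonzero module $V$, let $\tau(V)$ be the greatest
weight of $V'$. It is the highest weight of an irreducible component of $V'$.

\begin{lem}\label{lem:top}
If $\tau(V)=[r,s]$, then $(r+1)^2-s^2$ is an eigenvalue of $\Omega$ on $V$.
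\end{lem}

\begin{proof}
The greatest weight of $\Sigma$ is $[0,1]$, so that of $V$ is $[r,s+1]$ by
Lemma~\ref{lem:spin}. A nonzero vector $v$ of this weight is killed by
$E_{34}$, $E_{3i}$ and $E_{i4}$, which raise the eigenvalue of $h_3$. It is also killed
by $E_{12}$, which preserves that eigenvalue and raises the eigenvalue of $h_1$.
Hence $Dv=\sum_i[E_{3i},E_{i3}]\,v=h_3v$ by \eqref{h3}, and
\[
\Omega v=\big((r+1)^2-(s+2)^2+4(s+1)\big)v=\big((r+1)^2-s^2\big)v.\qedhere
\]
\end{proof}

\subsection{Kac modules}
\label{subsec:kac}

Let $m,n\in\ZZ_+$ and let $w$ be the highest vector of $L^0(m,n)$. Make $L^0(m,n)$ a module
over $\bgot=\g_0\oplus\g_+$ by letting $\g_+$ act by zero and the central elements by
\eqref{ckp}. The {\em Kac module} is
\[
K(m,n)=\U(\g)\ot_{\U(\bgot)}L^0(m,n).
\]
By the Poincar\'e--Birkhoff--Witt theorem, the action map
$\Cl\ot L^0(m,n)\to K(m,n)$ is bijective. In particular,
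$\dim K(m,n)=16(m+1)(n+1)$.

Call a nonzero weight vector $v$ of a module {\em singular} if it is killed by
$E_{12}$, $E_{34}$ and $\g_+$. Its weight $[m,n]$ then has $m,n\in\ZZ_+$, and
$\U(\kgot)v\cong L^0(m,n)$ is killed by $\g_+$. So $\Ac v$ is a quotient of $K(m,n)$.

\begin{lem}\label{lem:four}
We have the multiplicity-free decomposition
\begin{equation}\label{four}
K(m,n)'\cong L^0(m,n+1)\oplus L^0(m+1,n)\oplus L^0(m-1,n)\oplus L^0(m,n-1).
\end{equation}
\end{lem}

\begin{proof}
The isomorphism $\gamma$ identifies $K(m,n)$ with $\Sigma\ot\Sigma^*\ot L^0(m,n)$, where
$\Cl$ acts on the first factor and $\kgot$ acts on all three. Thus
$K(m,n)'\cong\Sigma^*\ot L^0(m,n)$. Since $\Sigma^*\cong L^0(1,0)\oplus L^0(0,1)$, the
Clebsch--Gordan rule gives \eqref{four}.
\end{proof}

\begin{lem}\label{lem:eig}
The only eigenvalue of $\Omega$ on $K(m,n)$ is $\omega=(m+1)^2-(n+1)^2$.
\end{lem}

\begin{proof}
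Put $F_{-1}=0$, $F_0=L^0(m,n)$ and $F_{d+1}=F_d+\g_-F_d$ for $d\geqslant0$. These subspaces are
$\bgot$-stable, by induction on $d$, and $F_4=K(m,n)$. We claim that
$(\Omega-\omega)F_d\subset F_{d-1}$. For $d=0$ this holds because $\Omega w=\omega w$ and
$\Omega$ commutes with $\kgot$. If it holds for $d$, then for $x\in\g_-$ and $u\in F_d$
Lemma~\ref{lem:comm} gives
\[
(\Omega-\omega)\,xu=x\,(\Omega-\omega)u+[\Omega,x]\,u\in\g_-F_{d-1}+\g_+F_d\subset F_d.
\]
So it holds for $d+1$, and $\Omega-\omega$ is nilpotent.
\end{proof}

The next lemma is the main step of the proof.

\begin{lem}\label{lem:key}
Let $W$ be a composition factor of $K(m,n)$. Then either $\tau(W)=[m,n+1]$, or
$m=n$ and $\tau(W)=[n-1,n]$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:spin}, $\tau(W)=[r,s]$ is one of the highest weights in \eqref{four}.
By Lemmas~\ref{lem:top} and \ref{lem:eig}, the number $(r+1)^2-s^2-\omega$ is zero.
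Its values for the four candidates are
\[
\begin{array}{c|cccc}
[r,s]&[m,n+1]&[m+1,n]&[m-1,n]&[m,n-1]\\ \hline
(r+1)^2-s^2-\omega\rule{0pt}{2.6ex}&0&2(m+n+2)&2(n-m)&4n
\end{array}
\]
The second value is positive. So is the fourth, since $L^0(m,n-1)$ is present only
if $n\geqslant1$. The third vanishes only if $m=n$.
\end{proof}

\begin{prop}\label{prop:typ}
For $m\ne n$, the module $K(m,n)$ is irreducible and $\tau(K(m,n))=[m,n+1]$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:key}, each composition factor contributes a copy of $L^0(m,n+1)$ to
$K(m,n)'$. There is only one such copy in \eqref{four}.
\end{proof}

For $m=n$, let
\[
S_n=\Ac\,E_{32}\,w\subset K(n,n).
\]
This is the submodule denoted by $S_n$ in \cite{mm:rc}, where its generator is
written as $z_{32}\,w$.

\begin{prop}\label{prop:sn}
For every $n\in\ZZ_+$, the module $S_n$ is an irreducible quotient of $K(n+1,n+1)$.
We have $\tau(S_n)=[n,n+1]$ and
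\begin{equation}\label{two}
S_n'\cong L^0(n,n+1)\oplus L^0(n+1,n),
\end{equation}
so that $\dim S_n=8(n+1)(n+2)$.
\end{prop}

\begin{proof}
The nonzero vector $E_{32}w$ has weight $[n+1,n+1]$. It is killed by $E_{12}$ and
$E_{34}$, which commute with $E_{32}$. It is killed by $\g_+$ due to \eqref{e32}, since
$h_1w=h_3w$. Thus it is singular, and $S_n$ is a quotient of $K(n+1,n+1)$.

It follows that $S_n'$ embeds in both $K(n,n)'$ and $K(n+1,n+1)'$. By \eqref{four}, their
only common components are $L^0(n,n+1)$ and $L^0(n+1,n)$, so $S_n'$ embeds in the
right hand side of \eqref{two}. In particular, $S'_n$ does not contain $L^0(n-1,n)$
as a nonzero component. By Lemma~\ref{lem:key}, every composition factor $W$ of $S_n$
then has $\tau(W)=[n,n+1]$. As $L^0(n,n+1)$ occurs at most once in $S_n'$, the module
$S_n$ is irreducible and $\tau(S_n)=[n,n+1]$.

Finally, $S_n$ contains the nonzero vector $E_{42}E_{32}w$, on which $h_1$ acts by $n+2$.
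The eigenvalues of $h_1$ on $\Sigma\ot L^0(n,n+1)$ are at most $n+1$. Hence $L^0(n+1,n)$
also occurs in $S_n'$. This proves \eqref{two}, and $\dim S_n=4\dim S_n'$ by
Lemma~\ref{lem:spin}.
\end{proof}

\begin{prop}\label{prop:atyp}
We have $K(0,0)=S_0$. For $n\geqslant1$, the composition factors of $K(n,n)$ are
$S_n$ and $S_{n-1}$.
\end{prop}

\begin{proof}
Both $K(0,0)$ and $S_0$ have dimension $16$. For $n\geqslant1$, the module $K(n,n)$ has the
irreducible submodule $S_n$ and the irreducible quotient $S_{n-1}$, by
Proposition~\ref{prop:sn}. They are not isomorphic, and their dimensions add up to
\[
8(n+1)(n+2)+8n(n+1)=16(n+1)^2=\dim K(n,n).\qedhere
\]
\end{proof}

\subsection{Classification theorem}
\label{subsec:ct}

\begin{proof}[Proof of the Main Theorem]
The listed modules are irreducible and have the stated dimensions, by
Propositions~\ref{prop:typ} and \ref{prop:sn}. No two are isomorphic, since
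$\tau$ takes the value $[m,n+1]$ on $K(m,n)$ with $m\ne n$, and the value $[n,n+1]$ on $S_n$.

Now let $V$ be any irreducible module. Since $K$ acts by zero, the operators from $\g_+$
anticommute, and any product of five of them vanishes. The subspace
$\{v\in V\mid\g_+v=0\}$ is therefore nonzero. It is $\kgot$-stable, so it contains a
singular vector, and $V$ is a quotient of some $K(m,n)$. By
Propositions~\ref{prop:typ} and \ref{prop:atyp}, $V$ is in the list.
\end{proof}

\begin{remark}\label{rem:gr}
The same list classifies the $\ZZ_2$-graded irreducible representations, up to
reversal of parity. Indeed, on any module the operator $\sigma=(-1)^{h_3}$ commutes with
$\g_0$ and anticommutes with $\g_\pm$. It thus defines a grading for which all
submodules are graded and all homomorphisms are even. If $\pi$ is the parity operator
of any grading, then the eigenspaces of the involution $\pi\sigma$ are graded
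submodules. So $\pi=\pm\sigma$ on a graded irreducible representation.
\end{remark}

\begin{thebibliography}{9}

\bibitem{b:su}
N. Beisert, {\it The $\mathfrak{su}(2|2)$ dynamic $S$-matrix},
Adv. Theor. Math. Phys. {\bf 12} (2008), 945--979.

\bibitem{b:ab}
N. Beisert, {\it The analytic Bethe ansatz for a chain with centrally extended
$\mathfrak{su}(2|2)$ symmetry}, J. Stat. Mech. (2007), P01017; arXiv:nlin/0610017.

\bibitem{fh:rt}
W. Fulton and J. Harris, {\it Representation theory. A first course},
Graduate Texts in Math. {\bf 129}, Springer, New York, 1991.

\bibitem{gqs:tp}
G. G\"otz, T. Quella and V. Schomerus, {\it Tensor products of $\psl(2|2)$
representations}, arXiv:hep-th/0506072.

\bibitem{ik:ce}
K. Iohara and Y. Koga, {\it Central extensions of Lie superalgebras},
Comment. Math. Helv. {\bf 76} (2001), 110--154.

\bibitem{k:rc}
V. G. Kac, {\it Representations of classical Lie superalgebras}, in:
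Differential Geometrical Methods in Mathematical Physics II,
Lecture Notes in Math. {\bf 676}, Springer, Berlin, 1978, pp.~597--626.

\bibitem{mm:rc}
T. Matsumoto and A. Molev, {\it Representations of centrally extended Lie
superalgebra $\psl(2|2)$}, J. Math. Phys. {\bf 55} (2014), 091704; arXiv:1405.3420.

\bibitem{ss:ur}
A. Salam and J. Strathdee, {\it Unitary representations of super-gauge symmetries},
Nuclear Phys. B {\bf 80} (1974), 499--505.

\bibitem{s:rc}
V. Serganova, {\it Representations of a central extension of the simple Lie
superalgebra $\mathfrak{p}(3)$}, S\~ao Paulo J. Math. Sci. {\bf 12} (2018), 359--376.

\end{thebibliography}

\end{document}
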